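# A short proof of the Granger–Schulze theorem on negative derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granger and Schulze proved that a quasihomogeneous normal isolated complete intersection singularity of order at least 3 has no derivations of negative degree. We give a short proof that avoids the structure theorem for the module of derivations. The 2×2 minors formed from a derivation and the Euler derivation lie in the Jacobian ideal. If the derivation has negative degree, they have smaller degree than every generator of that ideal, so they vanish.

## 1. Introduction

Wahl [Wa] conjectured that every quasihomogeneous normal isolated singularity has a positive grading without derivations of negative degree. Granger and Schulze [GS] found counterexamples among isolated complete intersection singularities (ICIS). Their main theorem is the following positive result.

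**Theorem 1** ([GS, Theorem 1.1]). *A quasihomogeneous normal ICIS of order at least 3 has no nonzero derivation of negative degree, with respect to any positive grading.*

### Previous work

The simplest earlier proof I know is that of [GS]. It rests on Kersken's theorem [Ke] that all derivations are generated by the Euler derivation and certain determinantal derivations; see also Aleksandrov [Al]. It then uses inequalities between partial sums of degrees and weights, successive coordinate changes that normalize a derivation, and an analysis of the monomials in the equations. A separate argument compares different gradings.

Later results have different hypotheses. Chen, Chen, Yau and Zuo [CCYZ] treat isolated singularities whose equations have large degree relative to the weights. The recent proofs of Yau's conjecture [CLYZ, Ma] concern Milnor algebras of hypersurfaces.

### What is new

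We prove Theorem 1 in full without the structure theorem, coordinate changes, partial-sum inequalities or a comparison of gradings. The only homological input is the textbook depth lemma.

The new point is that it suffices to study the exterior product of a derivation with the Euler derivation. In dimension $d$, a single derivation corresponds to a $(d-1)$-form on the smooth locus. Such a form need not come from the ambient space, and the structure theorem has to determine the obstruction. A pair of derivations gives a $(d-2)$-form, for which there is no obstruction. The resulting Lemma 2 is a weak consequence of Kersken's theorem, but it has a short direct proof, and one comparison of degrees then gives Theorem 1.

The ingredients are classical. The depth estimate in Section 3 is a form of the de Rham division lemma of Greuel [Gr] and Saito [Sa2], and we prove it in full. Passing between vector fields and forms, and contracting with the Euler field, are also used in [Ke]. The test along a coordinate axis in Section 4 goes back to [Sa1, SW2].

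Sections 3 and 4 contain the whole proof. Section 5 is a supplement. It shows by the same method that one equation of order at least 3 is enough, and that counterexamples of codimension $t\ge2$ have embedding dimension at least $3t$.

## 2. Setting

Let $K$ be a valued field of characteristic zero, possibly trivially valued. Let $P=K\langle\langle x_1,\dots,x_n\rangle\rangle$ be the ring of convergent power series. As in [GS], a *singularity* is a non-regular local quotient $(A,\mathfrak m)$ of such a ring.

Fix an **arbitrary** positive grading of $A$. It amounts to a minimal presentation
$$A=P/(g_1,\dots,g_t),\qquad g_j\in\mathfrak m_P^2,\qquad t\ge1,$$
in which the variables have integer weights $w_1\ge\dots\ge w_n>0$ and each $g_j$ is a weighted homogeneous polynomial, of degree $p_j$ (see [SW1]). A derivation has degree $e$ if it raises degrees by $e$. All derivations are $K$-linear. The Euler derivation $\chi$ is given by $\chi(x_i)=w_ix_i$.

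Put $d=n-t$. For a $t$-element subset $\nu\subset\{1,\dots,n\}$, let $\Delta_\nu\in A$ be the minor of the Jacobian matrix $(\partial g_j/\partial x_k)$ with columns $\nu$. It is homogeneous of degree $\sum_j p_j-\sum_{k\in\nu}w_k$. Let $J\subset A$ be the ideal generated by these minors.

Throughout, $A$ is a normal ICIS. We use this as follows.

- Since $A$ is a complete intersection, $\operatorname{depth}A=\dim A=d$.
- Since the singularity is isolated, $J$ is $\mathfrak m$-primary, by the Jacobian criterion.
- Since $A$ is normal and not regular, it is a domain and $d\ge2$.

*Order at least 3* means that all $g_j$ lie in $\mathfrak m_P^3$. This is equivalent to $\dim_K\mathfrak m^2/\mathfrak m^3=\binom{n+1}2$, so it does not depend on the presentation or the grading.

We say that a statement holds *off $\mathfrak m$* if it holds after localizing at every prime other than $\mathfrak m$. In a finitely generated module of positive depth, an element that vanishes off $\mathfrak m$ is zero. The depth lemma [BH, Proposition 1.2.9] says that
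$$\operatorname{depth}(N/M)\ge\min\{\operatorname{depth}M-1,\ \operatorname{depth}N\}$$
for finitely generated modules $M\subset N$. Together these two facts give the following, for $r\ge0$.

> $(*)$ If $M\to N$ is injective off $\mathfrak m$, $\operatorname{depth}M\ge r+1$ and $\operatorname{depth}N\ge r$, then the map is injective and its cokernel has depth at least $r$.

## 3. Two derivations and the Jacobian ideal

**Lemma 2.** *Let $\xi,\eta$ be derivations of $A$, and let $i\ne k$. Then*
$$\xi(x_k)\,\eta(x_i)-\xi(x_i)\,\eta(x_k)$$
*is an $A$-linear combination of the minors $\Delta_\nu$ with $i,k\notin\nu$.*

*Proof.* Let $E=\bigoplus_qE^q$ be the exterior algebra of the free $A$-module with basis $dx_1,\dots,dx_n$. Put
$$E_s=E/(dg_1,\dots,dg_s)\quad(0\le s\le t),\qquad \omega=dg_1\wedge\dots\wedge dg_t=\sum_\nu\Delta_\nu\,dx_\nu .$$
Off $\mathfrak m$ some $\Delta_\nu$ is a unit, so $dg_1,\dots,dg_t$ are part of a basis of $E^1$. Writing forms in such a basis shows that, off $\mathfrak m$:

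(a) the map $dg_s\wedge\colon E_s^{q-1}\to E_{s-1}^{q}$ is injective for $s,q\ge1$;

(b) the map $\omega\wedge\colon E_t^{d-2}\to E^{n-2}$ is injective, and its image consists of the forms $\alpha$ with $dg_j\wedge\alpha=0$ for all $j$.

We claim that $\operatorname{depth}E_s^q\ge d-q$ for $0\le q\le d$. If $s=0$ or $q=0$, the module is free. Otherwise it is the cokernel of the map in (a), and the claim follows from $(*)$ by induction on $s+q$.

In particular $\operatorname{depth}E_t^{d-2}\ge2$. By $(*)$, the cokernel $C$ of the map in (b) has positive depth.

Let $\iota_\xi$ be contraction with $\xi$, that is, the $A$-linear antiderivation of $E$ with $\iota_\xi(dx_l)=\xi(x_l)$. Since $\iota_\xi(dg_j)=\xi(g_j)=0$ in $A$, it anticommutes with $dg_j\wedge$. The same holds for $\iota_\eta$. As $E^{n+1}=0$, the form
$$\alpha=\iota_\xi\iota_\eta(dx_1\wedge\dots\wedge dx_n)$$
satisfies $dg_j\wedge\alpha=0$ for all $j$. By (b), its class in $C$ vanishes off $\mathfrak m$, and is therefore zero. Thus $\alpha=\omega\wedge\beta$ for some $\beta\in E^{d-2}$. Comparing the coefficients of $\bigwedge_{l\ne i,k}dx_l$ proves the lemma. ∎

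## 4. Proof of Theorem 1

Suppose that $\eta\neq0$ is a derivation of degree $e<0$.

**Step 1: some nonzero minor has small degree.** The element $\eta(x_n)$ has degree less than the smallest weight $w_n$, so it is a constant $c\in K$. For $i<n$ put
$$h_i=\chi(x_n)\eta(x_i)-\chi(x_i)\eta(x_n)=w_nx_n\,\eta(x_i)-c\,w_ix_i .$$
This element is homogeneous of degree $w_i+w_n+e$.

Suppose that all $h_i$ vanish. Since $x_1$ and $x_n$ are linearly independent modulo $\mathfrak m^2$, the equation $h_1=0$ forces $c=0$. Since $A$ is a domain, it follows that $\eta(x_i)=0$ for every $i$, so $\eta=0$.

Hence some $h_i$ is nonzero. Apply Lemma 2 to it and take homogeneous components. We obtain a set $\nu$ with
$$i\notin\nu,\qquad \Delta_\nu\ne0,\qquad \deg\Delta_\nu<w_i+w_n\le w_1+w_n. \tag{1}$$
So far we have not used the hypothesis on the order.

**Step 2: every nonzero minor has large degree.** Not all $g_j$ lie in $(x_2,\dots,x_n)^2$. Otherwise $J$ would map to zero in $A/(x_2,\dots,x_n)=K\langle\langle x_1\rangle\rangle$, and would not be $\mathfrak m$-primary.

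So some $g_j$ contains a monomial $x_1^mx_k$, where $k=1$ is allowed. Since the order is at least 3, we have $m\ge2$ and hence $p_j\ge2w_1+w_n$. Every nonzero entry in row $j$ of the Jacobian matrix therefore has degree at least
$$p_j-w_1\ge w_1+w_n .$$
Expansion along this row gives $\deg\Delta_\nu\ge w_1+w_n$, contradicting (1). ∎

## 5. Supplement: equations of order 2

Inequality (1) also restricts the counterexamples to Wahl's conjecture. I recall the necessary conditions below (every equation has order 2, and $n\ge3t$) being attributed to Aleckandrov's work on derivations of complete intersections. I have not checked the original source, and I claim no priority for the statement.

**Theorem 3.** *Let $A$ be a quasihomogeneous normal ICIS of codimension $t\ge2$ with a nonzero derivation of negative degree. Then the quadratic parts of $g_1,\dots,g_t$ are linearly independent, and $n\ge3t$.*

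*Proof.* Choose $i$ and $\nu$ as in (1), and consider a nonzero term of the determinant $\Delta_\nu$. Its factor from row $j$ has degree at least $p_j-w_1$. Its factor from any other row lies in $\mathfrak m$, and so has degree at least $w_n$. Thus (1) gives $p_j<2w_1$ for every $j$.

Consequently no $g_j$ contains a pure power of $x_1$, and all $g_j$ vanish on the $x_1$-axis. As $J$ is $\mathfrak m$-primary, no row of the Jacobian matrix vanishes identically on this axis. So every $g_j$ involves $x_1$, which gives $p_j\ge w_1+w_n$.

Using (1) again, including $i\notin\nu$, we get for every $j$
$$p_j+(t-1)(w_1+w_n)\le\sum_{l=1}^tp_l=\deg\Delta_\nu+\sum_{k\in\nu}w_k<w_1+\dots+w_{t+1}+w_n .$$
Since $t\ge2$, this implies $p_j<w_t+w_{t+1}$.

Hence, if a monomial of $g_j$ has one factor among $x_1,\dots,x_t$, all its other factors are among $x_{t+2},\dots,x_n$. There are therefore linear forms $\ell_{jk}$ with
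$$g_j\equiv\sum_{k=t+2}^n\ell_{jk}(x_1,\dots,x_t)\,x_k \pmod{(x_{t+1},\dots,x_n)^2}.$$

On the subspace $x_{t+1}=\dots=x_n=0$, all $g_j$ vanish and the Jacobian matrix is $(\ell_{jk})$ together with zero columns. Since $J$ is $\mathfrak m$-primary and homogeneous, $(\ell_{jk})$ has rank $t$ at every nonzero point of $\overline K^{\,t}$. In particular its rows are linearly independent over $K$, and so are the quadratic parts of the $g_j$.

The rank condition also says that the $n-t-1$ bilinear forms $\sum_jy_j\ell_{jk}(x)$ have no common zero on $\mathbb P^{t-1}\times\mathbb P^{t-1}$ over $\overline K$. They are linear forms in the Segre embedding of this variety, which has dimension $2t-2$. Hence $n-t-1\ge2t-1$. ∎

Theorems 1 and 3 together show that a quasihomogeneous normal ICIS has no negative derivations as soon as **one** of the $g_j$ lies in $\mathfrak m_P^3$. Theorem 3 also covers the case $n=5$, $t=2$ treated in [GS, Proposition 4.2]. The counterexample [GS, Example 1.2] with $n=6$ and $t=2$ attains the bound $n\ge3t$.
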